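\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On periodic maps of definite four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the theorem of Hambleton and Lee on the fixed point data of smooth
cyclic actions on a definite four-manifold remains true for locally linear
actions of all but finitely many prime orders. If the second Betti number is 2
and the fixed points are isolated, it holds for every prime $p\geq 7$.
\end{abstract}

\maketitle

Let $X$ be a closed, oriented, simply connected topological 4-manifold with
second Betti number $b=b^++b^-\geq 1$ and signature $\sigma$, and let a cyclic
group $G$ of order $n>1$ act on $X$. All actions are assumed to be effective,
locally linear and trivial on homology. The last condition is automatic if $n$
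is a prime exceeding $b+1$.

The fixed set consists of points and 2-spheres. Near an isolated fixed point,
$G$ acts on $\mathbb{C}^2$ by a pair of characters $(x, y)$, determined up to
order and simultaneous inversion. A fixed sphere has a self-intersection number
and a normal character, the latter determined up to inversion. These are the
{\em fixed point data}. We call them {\em standard} if they are the data of a
connected sum of linear actions on $\CP$, formed at fixed points. By means of
Yang--Mills theory, I. Hambleton and R. Lee \cite{HL} obtained the following:

\begin{Theo}
If $X$ is positive definite, $n$ is odd, and the manifold and the action are
smooth, then the fixed point data are standard.
\end{Theo}

See Baraglia \cite{Bar} for recent work on the smooth case. The question is how
much of Theorem 1 survives without smoothness. For $b=1$ the data are still
standard, by the work of Edmonds and Ewing \cite{EE1} and, if there is a fixed
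sphere, of Dovermann (see \cite[\S5.1]{Sur}). For $b=2$ the statement fails:
Hambleton and Lee used the realization theorem of \cite{EE2} to give a
counterexample of order 5 on $\CP\#\CP$. We know of no positive result in the
literature for $b\geq 2$. Here we show that on each definite manifold only
finitely many primes can be exceptional:

\begin{Theo}
Let $X$ be positive definite and $n>(4b+8)^{2b+4}$. Assume that the action is
semifree, or that $n$ has no divisor $m$ with $5\leq m\leq b$. Then the fixed
point data are standard. In particular this holds for every prime $n$ above
this bound.
\end{Theo}

For $b=2$ and isolated fixed points we can treat all the remaining primes:

\begin{Theo}
Let $X$ be positive definite with $b=2$, and let $n\geq 7$ be prime. If the
fixed points are isolated, then the fixed point data are standard.
\end{Theo}

Edmonds \cite[\S5.2.1]{Sur} asks how many spheres an action can fix. The Euler
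characteristic allows $b/2+1$, and Hamilton \cite{Ham} improved this bound under
assumptions on the self-intersection numbers. For large $n$ we obtain the best
possible bound in terms of $b^+$ and $b^-$:

\begin{Theo}
If $n>(4b+8)^{2b+4}$, then $G$ fixes at most $\min(b^+, b^-)+1$ spheres.
\end{Theo}

To see that equality occurs, rotate one factor of $S^2\times S^2$, and form the
connected sum, at points of fixed spheres, of $j$ such manifolds and any number
of copies of $\CP$ with a fixed line. The result has $j+1$ fixed spheres.

Note that Theorem 2 allows even $n$, which Theorem 1 does not. We do not
determine the exceptional primes for $b\geq 3$, and we do not claim that the
bound on $n$ is sharp. However, an example given after the proof shows that the
signature formula cannot yield a bound that is less than exponential in $b$.

We identify $G$ with the group of $n$-th roots of unity, and put
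$c(x)=\frac{1+x}{1-x}$ and $f(x, y)=c(x)c(y)$. Then $c(x^{-1})=-c(x)$ and
\begin{equation}\label{add}
f(x, xy)+f(xy, y)=f(x, y)+1.
\end{equation}
There is a linear action on $\CP$ with data $(x, y^{-1})$, $(x, xy)$, $(xy, y)$.
Taking the connected sum with it replaces a fixed point $(x, y)$ by the two
points on the left of (\ref{add}). We call the inverse operation on data a
{\em blow-down}. For an odd prime $p$ we write $\zeta=e^{2\pi i/p}$ and
$R=\Z[\zeta, 1/p]$. The known results which we need are the following.

\begin{Lem}
\begin{enumerate}
\item For $1\neq g\in G$, the fixed set of $g$ consists of points and spheres
and has Euler characteristic $b+2$. Each component is $G$-invariant, and $G$
acts on each sphere by rotations. In particular each component contains a fixed
point of $G$.
\item Let such a sphere be oriented and have self-intersection $e$. If its
tangent and normal characters at one pole are $\xi$ and $z$, then at the other
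pole they are $\xi^{-1}$ and $z'=z\xi^{-e}$. Here $\xi=1$ if $G$ fixes the sphere.
\item For $1\neq g\in G$ we have
\[
\sigma=\sum f(x(g), y(g))-\sum\frac{4e\,z(g)}{(1-z(g))^2},
\]
where the sums run over the isolated fixed points and the fixed spheres of $g$,
respectively.
\item Let $n=p$ be an odd prime and let the fixed points be isolated. List the
characters in the data as $g\mapsto g^{w_i}$, and let $v_iw_i\equiv 1\pmod{p}$.
Then $\prod|1-\zeta^{v_i}|=\tau\bar\tau$ for some unit $\tau$ of $R$.
\item If $\omega_1, \ldots, \omega_l$ are primitive $m$-th roots of unity,
$m\geq 3$, and $\sum c(\omega_j)=0$, then each root occurs among the $\omega_j$
as often as its inverse.
\item If $p\leq 151$, then no non-empty product of distinct units
$|1-\zeta^v|/|1-\zeta|$, $2\leq v<p/2$, is the square of a real unit of
$\Z[\zeta]$.
\end{enumerate}
\end{Lem}
{\em Proof:} The Euler characteristic in the first statement is given by the
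Lefschetz formula. Let $h$ be a power of $g$ of prime order. Its fixed set $F$
consists of points and spheres by Edmonds \cite{Edm}. A generator of $G$ acts on
$F$ with Lefschetz number $b+2=\dim H^*(F; \mathbb{Q})$, so it preserves every
component and its orientation. The fixed set of $g$ is obtained from $F$ by
replacing some spheres by their poles, and the first statement follows.

For the second, restrict the equivariant Thom class of the sphere to the sphere.
This gives a class of degree $e$ in $H^2_G(S^2; \Z)$ whose values at the poles
are $z$ and $z'$, and the values of any such class differ by $\xi^e$.

The third statement is the $G$-signature theorem, which holds for locally linear
actions in dimension 4; see \cite{Gor} and \cite[9.3]{FQ}.

The fourth is the torsion condition of \cite{EE2}, which arises as follows.
Remove invariant open balls around the fixed points and let $Y$ be the quotient
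by $G$. Since $G$ acts trivially on the homology of the punctured manifold, $Y$
is acyclic with local coefficients $R$, so its Reidemeister torsion $\tau$ is a
unit of $R$. By Milnor's duality theorem \cite{Mil} (see \cite{FNOP} for
topological manifolds) the torsion of $\partial Y$ is $\pm\zeta^j\tau\bar\tau$.
On the other hand $\partial Y$ is a union of lens spaces, with torsion
$\prod(1-\zeta^{v_i})$.

The fifth statement expresses the linear independence over $\mathbb{Q}$ of the
numbers $\cot(\pi a/m)$ with $(a, m)=1$ and $0<a<m/2$. This is due to Chowla for
prime $m$; for general $m$ see Okada \cite{Oka}. Finally, by Kummer the units in
the sixth statement are independent, and together with $-1$ they generate a
subgroup of the real units whose index is the class number of
$\mathbb{Q}(\zeta+\zeta^{-1})$. Miller \cite{Mill} showed that this class number
is 1 for $p\leq 151$.

We begin the proof of Theorems 2 and 4 by turning the signature formula into an
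identity between rational functions. For this we make all rotation numbers small
by Dirichlet's theorem. This device is standard in additive number theory
\cite{BLR}, and for composite moduli it is combined with a passage to arithmetic
progressions in \cite{Puc}.

Put $Q=4b+8$. The fixed point data involve at most $2b+4$ characters
$g\mapsto g^w$. Hence there is an integer $d$ with $1\leq d\leq Q^{2b+4}<n$ such
that for each of them $dw$ is congruent modulo $n$ to an integer of absolute
value $<n/Q$. We call this integer the degree of the character, and we extend
the character $x$ to the group $K=S^1\times G$ by
\[
x(t, g)=t^{\deg x}x(g).
\]
If $t^n=1$, then $x(t, g)=x(t^dg)$. The subgroup $H=\{t^d: t\in G\}$ is not
trivial, and $\deg x=0$ if and only if $x$ is trivial on $H$.

Consider the fixed set of $H$. At an isolated point both characters have
non-zero degree. For a sphere we have $\deg\xi=0$ and $\deg z=\deg z'\neq 0$, so
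the relation $z'=z\xi^{-e}$ holds on $K$. To the sphere we attach the function
\[
E=-\frac{2(1+\xi)z'}{(1-z)(1-z')}\cdot\frac{1-\xi^e}{1-\xi},
\]
where the last quotient is read as a Laurent polynomial in $\xi$. Thus
$E=f(\xi, z)+f(\xi^{-1}, z')$ where $\xi\neq 1$, and $E=-4ez/(1-z)^2$ where
$\xi=1$. We claim that
\begin{equation}\label{lift}
\sum f(x, y)+\sum E=\sigma
\end{equation}
identically on $K$, the sums running over the components of the fixed set of $H$.

Fix $g\in G$. The denominators $1-x$, $1-y$, $1-z$, $1-z'$ have together
$\Delta<(2b+4)n/Q=n/2$ zeros $t\in\mathbb{C}^*$, counted with multiplicity. The
left hand side of (\ref{lift}) is finite at $t=0$ and $t=\infty$, so it is a
rational function of $t$ of degree at most $\Delta$. Let $t$ be an $n$-th root
of unity at which no denominator vanishes. Then $t^dg\neq 1$, and by statement 1
of Lemma 5 every component of its fixed set contains a fixed point of $G$. So
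this fixed set consists of the isolated fixed points of $H$ and, for each sphere
fixed by $H$, of the whole sphere or of its poles, according as $\xi(g)=1$ or
not. By statement 3, equation (\ref{lift}) holds at $(t, g)$. There are at least
$n-\Delta>\Delta$ such values of $t$, which proves the claim.

Now we let $t\to 0$, as Atiyah and Hirzebruch \cite{AH} do for circle actions.
Then $E\to 0$, and $f(x, y)$ tends to the sign of $\deg x\deg y$. Suppose that
this sign is positive at $P$ points and negative at $N$ points, and that $H$
fixes $s$ spheres. We get $P-N=\sigma$ and $P+N+2s=b+2$, that is,
\begin{equation}\label{count}
P+s=b^++1,\qquad N+s=b^-+1.
\end{equation}
Every sphere fixed by $G$ is fixed by $H$, so Theorem 4 follows.

From now on let $X$ be positive definite. We write the positive points as
$(x_i, y_i)$, $1\leq i\leq P$, with all degrees positive. By (\ref{count}) we
have $P\geq 1$, and there is exactly one further component. If it is a point, we
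write it as $(x_0, y_0^{-1})$ with $x_0, y_0$ of positive degree, and put
\[
A=\langle x_0, y_0\rangle,\qquad\kappa=\frac{1}{\deg x_0\deg y_0}.
\]
If it is a sphere, we orient it so that $\deg z>0$, and put
\[
A=\langle\xi, z\rangle,\qquad\kappa=\frac{e}{(\deg z)^2}.
\]
In both cases $A$ is a group of characters of $K$.

Whenever two positive points have the form $(x, xy)$, $(xy, y)$ as pairs of
characters of $K$, we blow them down. The new point is positive, and by
(\ref{add}) the left hand side of (\ref{lift}) remains constant. So we may
assume that no such blow-down is possible. It suffices to show that the
remaining data are standard or are those of a linear action on $S^4$.

We first look at the double poles of (\ref{lift}). Let $h=(t_0, g)\in K$, and
expand in powers of $\log(t/t_0)$. The term $f(x_i, y_i)$ has a double pole
exactly if $x_i(h)=y_i(h)=1$, and the coefficient is then $4/(\deg x_i\deg y_i)$.
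The further component contributes $-4\kappa$ if all of $A$ is trivial at $h$,
and nothing otherwise. For a sphere, note here that if $z(h)=z'(h)=1$ but
$\xi(g)\neq 1$, then $\xi(g)^e=1$, so that $E$ vanishes for all $t$. Taking
$h=1$ we find
\begin{equation}\label{area}
\sum_{i=1}^P\frac{1}{\deg x_i\deg y_i}=\kappa.
\end{equation}
All terms of this sum are positive. Hence for arbitrary $h$, every pair
$(x_i, y_i)$ is trivial at $h$ if $A$ is, and no pair is trivial at $h$
otherwise. By duality, each pair $(x_i, y_i)$ generates $A$.

We now divide all degrees by a common factor so that $\deg A=\Z$, and define
$\kappa$ by the new degrees. Then (\ref{area}) still holds, the two degrees in
each pair are coprime, and for a sphere we have $\deg z=1$ and $\kappa=e$. Let
$T$ be the subgroup of elements of degree 0 in $A$. It is cyclic, and its order
$m$ divides $n$. Let $M$ be the largest degree occurring in the data.

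Next we look at simple poles. Assume $Mm\geq 3$, and let $x\in A$ have degree
$M$. If $M\geq 2$, we require that $x$ occurs in one of the pairs.Then $A/\langle x\rangle$ is cyclic of order $Mm$, so there is an $h\in K$ at
which exactly the powers of $x$ in $A$ are trivial. Among the elements of $A$
with degree in $[1, M]$, only $x$ is trivial at $h$. Consider the pairs which
contain $x$ or $x^{-1}$, counting $(\xi, z)$ and $(\xi^{-1}, z')$ as pairs if
there is a sphere. Write each of them as $(x, y)$, and call $y$ a
{\em partner} of $x$. Since the pair generates $A$, the value $y(h)$ is a
primitive root of unity of order $Mm$. The residue of (\ref{lift}) at $h$ gives
$\sum c(y(h))=0$. By statement 5 of Lemma 5,
\begin{equation}\label{part}
\text{each class of $A/\langle x\rangle$ contains as many partners of $x$ as its
inverse.}
\end{equation}
We use this to remove the largest weight, in the manner familiar from circle
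actions on 4-manifolds \cite{Jan}.

Assume first that the further component is a point. If some positive point
equals $(x_0, y_0)$, then it is the only one by (\ref{area}), and we have the
data of a linear action on $S^4$. Suppose that there is no such point. We
derive a contradiction in each of three cases.

If $M\geq 2$ and $Mm\geq 3$, then (\ref{part}) gives two partners $y, y'$ of $x$,
belonging to different points, such that $yy'$ is a power of $x$. Their degrees
are less than $M$ in absolute value. If both points are positive, then $yy'=x$,
and we could blow down. Otherwise $yy'=1$, and the positive one of the two
points equals $(x_0, y_0)$.

If $M=2$ and $m=1$, then the elements of $A$ are determined by their degrees,
and each pair has degrees $(1, 1)$ or $(1, 2)$. By (\ref{area}) and our
supposition, $(x_0, y_0)$ has degrees $(1, 1)$, and there are two positive
points of degrees $(1, 2)$. These could be blown down.

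If $M=1$, then $P=1$ by (\ref{area}). For $m\leq 2$ only one pair of elements of
degree 1 generates $A$. For $m\geq 3$ we have $x_1\neq y_1$, and by (\ref{part})
each of them is one of $x_0, y_0$. In both cases the positive point equals
$(x_0, y_0)$.

Assume now that the further component is a sphere, so that $T=\langle\xi\rangle$.
If $M\geq 2$ and $Mm\geq 3$, then all partners of $x$ belong to positive points,
and we could blow down as before. If $M=2$ and $m=1$, then the number of pairs
of degrees $(1, 2)$ is even, because $\kappa=e$ is an integer, and again we
could blow down. Thus $M=1$, and (\ref{area}) gives $e=P\leq b$. We claim that
the positive points are
\begin{equation}\label{chain}
(z\xi^{-j}, z\xi^{-j-1}),\qquad 0\leq j<e.
\end{equation}
For $m\leq 2$ this is clear, as there is only one possible pair.

Let $m\geq 3$. For $x\in A$ of degree 1 and a generator $\eta$ of $T$, let
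$\nu_\eta(x)$ be the number of positive points equal to $(x, x\eta^{-1})$. Every
positive point has this form. If $\eta\neq\xi^{\pm 1}$, then (\ref{part}) says
that $\nu_\eta(x)=\nu_\eta(x\eta)$, so $\nu_\eta$ is constant. If this constant
were not zero, we would have $5\leq m\leq e\leq b$. Moreover the action would
not be semifree, since $H$ fixes a sphere which $G$ does not fix. Thus the
assumption of Theorem 2, which is used only here, gives $\nu_\eta=0$. For
$\eta=\xi$ we get from (\ref{part})
\[
\nu_\xi(x)-\nu_\xi(x\xi)=[x=z]-[x=z'],
\]
where a bracket is 1 if the equation in it holds, and 0 otherwise. Together with
$\sum_x\nu_\xi(x)=e$, these equations determine $\nu_\xi$. Since $z'=z\xi^{-e}$,
they are satisfied by the list (\ref{chain}), and the claim follows.

For each $j$ take the linear action on $\CP$ which has the $j$-th pair in
(\ref{chain}) at one fixed point. On the opposite line the poles have the
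characters $(\xi, z\xi^{-j})$ and $(\xi^{-1}, z\xi^{-j-1})$. We join consecutive
copies at these poles, or at arbitrary points of the lines if $\xi=1$. The lines
combine to one sphere of self-intersection $e$, and we obtain exactly our data.
This proves Theorem 2.

Here is the example announced above. Let $b\geq 17$ be prime to 6, and let
$\phi=(1+\sqrt{5})/2$. The ring $\Z[\phi]/(\phi^b-1)$ has $n=\phi^b-\phi^{-b}$
elements. No rational prime $q$ divides $\phi^b-1$: taking norms would give
$q=2$, while $\phi$ has order 3 modulo 2. So this ring is $\Z/n$. Since
$\phi^i+\phi^{i+1}=\phi^{i+2}$, summing (\ref{add}) over $i$ gives
\[
\sum_{i=1}^b f\bigl(g^{\phi^i}, g^{\phi^{i+2}}\bigr)=b\qquad(1\neq g\in G).
\]
As $\varphi(n)\geq\sqrt{n}>2b$, there is a unit $u$ different from all
$\pm\phi^i$. Adding the points $(g^u, g^u)$ and $(g^u, g^{-u})$, we get $b+2$
pairs of faithful characters which satisfy the signature formula. In standard
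data without spheres, the points can be arranged in a cycle in which neighbours
share a character up to inversion, for this is true on $\CP$ and is preserved by
connected sums. So these data are not standard. We make no claim that they are
realized by an action.

For Theorem 3 we use the torsion condition in place of Dirichlet's theorem.

\begin{Lem}
Let $p\geq 7$ be prime, and let $V\subseteq\{1, \ldots, \frac{p-1}{2}\}$ have 2,
4, 6 or 8 elements. Then $\prod_{v\in V}|1-\zeta^v|$ is not of the form
$\tau\bar\tau$ with a unit $\tau$ of $R$.
\end{Lem}
{\em Proof:} Suppose that it is. Then $\tau=\zeta^j(1-\zeta)^{|V|/2}\rho$ with a
real unit $\rho$ of $\Z[\zeta]$, and
$\prod_{v\in V}|1-\zeta^v|/|1-\zeta|=\rho^2$. By statement 6 of Lemma 5 it
suffices to show that $p\leq 151$.

Call a non-empty set $W\subseteq V$ {\em special} if
$\prod_{v\in W}c(\zeta^v)\equiv\pm 1\pmod{4R}$. We have
$\prod_{v\in V}(1-\zeta^v)=\pm\beta^2$ with a unit $\beta$ of $R$. The
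automorphism $\zeta\mapsto\zeta^2$ takes $\beta$ to some
$\beta'\equiv\beta^2\pmod{2R}$. Hence
$\prod_{v\in V}c(\zeta^v)=\pm\beta'^2/\beta^4\equiv\pm 1\pmod{4R}$, and $V$ is
special. Let $W$ be a minimal special set. No singleton is special, since
$c(\zeta^v)\pm 1$ is twice a unit. As $V\setminus W$ is empty or special, we
have $2\leq|W|\leq 6$ or $|W|=8$.

For $J\subseteq W$ let $v_J$ be the sum of the elements of $J$. Clearing
denominators, we see that $W$ is special if and only if
\[
\sum_{J\in\mathcal{J}}\zeta^{v_J}\equiv 0\pmod{2R},
\]
where $\mathcal{J}$ is either the family of all even subsets or the family of
all odd subsets of $W$. Divide $\mathcal{J}$ into $p$ classes according to
$v_J\bmod p$. The congruence says that the sizes of all classes have the same
parity. Since $|\mathcal{J}|$ is even and $p$ is odd, all classes have even size.

Let $\Lambda\subset\Z^W$ be the lattice of all $\delta$ with $\sum\delta_v$ even
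and $\sum v\delta_v\equiv 0\pmod{p}$. It has index $2p$. Let
$D\subset\Lambda\cap\{0, \pm 1\}^W$ be the set of differences of indicator
vectors of sets in the same class. We show that $D$ spans $\mathbb{R}^W$.

Otherwise let $\lambda\neq 0$ be orthogonal to $D$. The sets $J\in\mathcal{J}$
maximizing $\sum_{v\in J}\lambda_v$ then form a union of classes. Put
$J_+=\{v: \lambda_v>0\}$ and $Z=\{v: \lambda_v=0\}$. If $Z$ is not empty, the
maximizing sets are the unions of $J_+$ with the subsets of $Z$ of one parity.
Then $Z$ is special, contrary to the minimality of $W$. If $Z$ is empty, then
either $J_+$ is the only maximizing set, or each maximizing set differs from
$J_+$ in one element. As $v\not\equiv\pm v'$ for distinct $v, v'\in W$, no two
of them lie in the same class. This contradicts the evenness of the classes.

If $|W|\leq 6$, Hadamard's inequality now gives $2p\leq 6^3$, and we are done.

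Let $|W|=8$. Write $\tau=F(\zeta)$, where $F=\sum F_jt^j$ is a multiple of
$(1-t)^4$ in $\Z[t]/(t^p-1)$. With exponents read modulo $p$, we have in this ring
\[
\prod_{v\in W}(t^{v/2}-t^{-v/2})=\pm F(t)F(t^{-1}),
\]
because both sides agree at $\zeta$ and vanish at 1. We have $\sum F_j^2\geq 8$,
by the usual argument for Craig's lattices \cite[Ch.~8]{CS}. Indeed, otherwise
$F=\sum_{i=1}^3(t^{\alpha_i}-t^{\gamma_i})$. The first three power sums of the
$\alpha_i$ and of the $\gamma_i$ would agree modulo $p$, and Newton's identities
would give $F=0$.

Comparing constant coefficients, we find at least eight vectors in
$\Lambda\cap\{\pm 1\}^8$ which have the same product of entries. Choose four of
them, $\epsilon_1, \ldots, \epsilon_4$, no two of which are equal or opposite.
For $i\neq j$ the vectors $(\epsilon_i\pm\epsilon_j)/2$ lie in $\Lambda$.
Neither of them can have exactly two non-zero entries, so both have four, and
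the $\epsilon_i$ are orthogonal. Let $U$ be their span. The lattice vectors
\[
\frac{\epsilon_1+\epsilon_2}{2},\quad\frac{\epsilon_1-\epsilon_2}{2},\quad
\frac{\epsilon_1+\epsilon_3}{2},\quad\frac{\epsilon_1+\epsilon_4}{2}
\]
span a parallelepiped of volume 8 in $U$. Complete them to a basis of
$\mathbb{R}^8$ by four vectors $\delta\in D$.

We can arrange that each of these four has distance at most $\sqrt{6}$ from $U$.
If $\delta$ has a zero entry, its length is at most $\sqrt{6}$. If
$\delta\in\{\pm 1\}^8$ has the same product of entries as $\epsilon_1$, we
replace it by $(\delta+\epsilon_1)/2\in\Lambda$, whose distance from $U$ is at
most $\sqrt{2}$. If it has the opposite product, then
$\delta\cdot\epsilon_i\equiv 2\pmod{4}$ for all $i$, so its squared distance
from $U$ is at most $8-4\cdot\frac{4}{8}=6$. Hence $2p\leq 8\cdot 6^2$, that is
$p\leq 144$, and the Lemma is proved.

We turn to Theorem 3, with $n=p$. There are four fixed points. Evaluating the
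characters at a generator of $G$, we regard them as primitive $p$-th roots of
unity, and we have
\begin{equation}\label{four}
\sum_{i=1}^4f(x_i, y_i)=2.
\end{equation}
Form the graph whose vertices are the occurring characters up to inversion, and
whose four edges are the fixed points. By Lemma 6 and statement 4 of Lemma 5,
every vertex has even degree. So each component is a closed trail, and its
points can be written as $(u_1, u_2), (u_2, u_3), \ldots, (u_l, u_1^{\pm 1})$.

Suppose that some component has a single edge. After a Galois conjugation we may
assume that its vertex is $\zeta$. Then (\ref{four}) gives
$\cot^2\frac{\pi}{p}\leq 2+3\cot^2\frac{2\pi}{p}$. By the duplication formula
this is equivalent to $\cot^2\frac{\pi}{p}\leq 3$, which is false for $p\geq 7$.

Suppose next that there are two components with two edges each. Each of them
contributes 0 or a term $2f(x, y)$ to (\ref{four}). So 1 is a value of $f$ or a
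sum of two such values. The first would mean $x+y=0$, which is impossible for
odd $p$. The second is impossible because $c(x)\equiv 1\pmod{2R}$.

Thus the points are $(x, y), (y, z), (z, u), (u, x^{\pm 1})$. With the upper
sign the left hand side of (\ref{four}) would be
$(c(x)+c(z))(c(y)+c(u))\in 4R$, so the lower sign holds. Clearing denominators,
we find that (\ref{four}) becomes
\[
xz+xu+yz+yu=y+z+xyu+xzu.
\]
As $p$ is prime and both sides have four terms, the terms agree up to order.
Hence $y\in\{xz, xu\}$ and $z\in\{xu, yu\}$. If $y=z=xu$, this value occurs at
least twice on the right but only once on the left. If $y=xz$ and $z=yu$, then
$xu=1$ occurs on the left but not on the right. So either $z=xu$ and $y=xz$, or
$y=xu$ and $z=yu$. In both cases two blow-downs reduce the data to
$(x, u), (u, x^{-1})$, which belong to a linear action on $S^4$. This completes
the proof of Theorem 3.

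\begin{thebibliography}{99}
\bibitem{AH} M. F. Atiyah, F. Hirzebruch, Spin-manifolds and group actions, in:
{\em Essays on Topology and Related Topics}, Springer, 1970, 18--28.
\bibitem{Bar} D. Baraglia, Weights of finite cyclic actions on definite
4-manifolds, arXiv:2609.14328.
\bibitem{BLR} Y. Bilu, V. Lev, I. Ruzsa, Rectification principles in additive
number theory, {\em Discrete Comput. Geom.} {\bf 19} (1998), 343--353.
\bibitem{CS} J. H. Conway, N. J. A. Sloane, {\em Sphere Packings, Lattices and
Groups}, Springer, 1988.
\bibitem{Edm} A. L. Edmonds, Aspects of group actions on four-manifolds,
{\em Topology Appl.} {\bf 31} (1989), 109--124.
\bibitem{Sur} A. L. Edmonds, A survey of group actions on 4-manifolds,
arXiv:0907.0454.
\bibitem{EE1} A. L. Edmonds, J. H. Ewing, Locally linear group actions on the
complex projective plane, {\em Topology} {\bf 28} (1989), 211--223.
\bibitem{EE2} A. L. Edmonds, J. H. Ewing, Realizing forms and fixed point data
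in dimension four, {\em Amer. J. Math.} {\bf 114} (1992), 1103--1126.
\bibitem{FQ} M. H. Freedman, F. Quinn, {\em Topology of 4-Manifolds}, Princeton
University Press, 1990.
\bibitem{FNOP} S. Friedl, M. Nagel, P. Orson, M. Powell, The foundations of
four-manifold theory in the topological category, arXiv:1910.07372.
\bibitem{Gor} C. McA. Gordon, On the $G$-signature theorem in dimension four,
in: {\em \`A la recherche de la topologie perdue}, Birkh\"auser, 1986, 159--180.
\bibitem{Ham} M. J. D. Hamilton, Cyclic group actions and embedded spheres in
4-manifolds, arXiv:1406.2986.
\bibitem{Jan} D. Jang, Circle actions on oriented manifolds with discrete fixed
point sets and classification in dimension 4, {\em J. Geom. Phys.} {\bf 133}
(2018), 181--194.
\bibitem{Mill} J. C. Miller, Real cyclotomic fields of prime conductor and their
class numbers, {\em Math. Comp.} {\bf 84} (2015), 2459--2469.
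\bibitem{Mil} J. Milnor, A duality theorem for Reidemeister torsion,
{\em Ann. of Math.} {\bf 76} (1962), 137--147.
\bibitem{Oka} T. Okada, On an extension of a theorem of S. Chowla,
{\em Acta Arith.} {\bf 38} (1981), 341--345.
\bibitem{Puc} J.-C. Schlage-Puchta, On triangular billiards,
{\em Comment. Math. Helv.} {\bf 76} (2001), 501--505.
\end{thebibliography}

\end{document}
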